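\documentclass[10pt,reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of enhanced near cloaking\\ for the full Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Ammari, Kang, Lee, Lim, and Yu: the near cloak obtained by transformation optics from an S-vanishing structure of order $N$ has scattering amplitude $o(\rho^{2N+1})$, where $\rho$ is the regularization parameter. The point is to control all multipoles of order higher than $N$ at once. We show that at a low frequency $t$ the reflection coefficients of order $n$ of the layered structure are at most $(4t)^{2n+1}$, whatever the number of layers. This follows from the sign of one derivative and the three-term recurrence of the Bessel functions. Neither layer potentials nor transfer matrices are needed, and the constants are explicit.
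\end{abstract}

\section{Introduction}

A cloak is a coating which prevents its content from being detected by waves. Transformation optics produces such a coating by blowing up a point and pushing forward the material parameters \cite{GLU, leonhardt, pendry}. The resulting parameters are singular. In near cloaking one blows up a ball of small radius $\rho$ instead, and asks how fast the visibility decreases with $\rho$. This was studied in \cite{kohn1} for the conductivity equation, in \cite{kohn2} for the Helmholtz equation, and in \cite{BLZ, NT} for the Maxwell equations.

Ammari, Kang, Lee, and Lim \cite{AKLL1, AKLL2} found that the rate improves if the small ball is first coated with layers which cancel its lowest multipoles. Together with Yu, they treated the Maxwell equations in \cite{AKLLY}. Their main result \cite[Theorem 5.2]{AKLLY} states that a coating which is S-vanishing of order $N$ gives a cloak with scattering amplitude $o(\rho^{2N+1})$. The method has since been carried over to elasticity \cite{AAHWY, LTWW}.

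The hypothesis of that theorem concerns only the multipoles of order $n\le N$, so the difficulty is to bound the others uniformly in $n$ and in the frequency. In \cite{AKLLY} this is done through a system of boundary integral equations. The argument uses the invertibility of the system, a low frequency perturbation of the boundary operators, an addition formula for the fundamental solution, and large order asymptotics of Bessel functions. It is written for a homogeneous inclusion and then applied to the layered structure, whose coefficients are described by products of transfer matrices.

Our aim is to replace this analysis by one elementary estimate, Lemma \ref{lem:key}, proved for the layered structure itself. At low frequencies the radial part $u$ of each multipole satisfies $uu'\ge0$ on the outer surface of the coating. This is all we need to know about the layers. It starts a downward induction in the Bessel recurrence, which ends at order $-1$ with a cosine, and the trivial bound on this cosine gives the estimate for every $n$.

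The closest argument known to us is a static one. Gemida and Lim \cite[Section 2.2]{GL} bound the polarization tensors of a layered conductor, independently of its conductivities, by observing that the radial solution and its derivative do not vanish outside it. Lemma \ref{lem:key} is a time-harmonic counterpart of their bound. For a homogeneous ball, reflection coefficients are estimated in \cite{CLP} and the tail of the Mie series in \cite{CS}. The tools we use are classical: the Mie series \cite{BH}, phase shifts, Sturm's monotonicity argument, and backward recurrence for Bessel functions \cite{gautschi}. The cloak and the reduction to low frequencies by scaling are those of \cite{AKLLY}, but no result of that paper is used in the proof.

The plan is as follows. Section 2 lists standard formulas on multipoles. Section 3 expresses the scattering coefficients and the scattering amplitude in terms of phase shifts. Section 4 contains the uniform estimate and its consequence for S-vanishing structures. The cloaking theorem is deduced in Section 5.

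\section{Multipoles and Riccati--Bessel functions}

Write $r=|\Bx|$ and $\hx=\Bx/r$. Let $Y_n^m$ be orthonormal spherical harmonics on the unit sphere $S$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(S)^3$. With $\lambda_n=\sqrt{n(n+1)}$, the fields
$$
\bU_{n,m}=\lambda_n^{-1}\nabla_S Y_n^m,\qquad \bV_{n,m}=\hx\times\bU_{n,m},\qquad n\ge1,\ |m|\le n,
$$
form an orthonormal basis of the tangential fields on $S$. We use the following three formulas; see \cite[Chapters 2 and 6]{CK} for background. First,
\begin{equation}\label{add}
\sum_{m}|\bU_{n,m}(\hx)|^2=\sum_{m}|\bV_{n,m}(\hx)|^2=\frac{2n+1}{4\pi},
\end{equation}
since these sums are invariant under rotations and have integral $2n+1$. Second, for functions $u,v,w$ of $r$,
\begin{equation}\label{curl}
\nabla\times\Bigl(\frac ur\bV_{n,m}+\frac vr\bU_{n,m}+wY_n^m\hx\Bigr)
=\frac{v'-\lambda_nw}{r}\bV_{n,m}-\frac{u'}{r}\bU_{n,m}-\frac{\lambda_nu}{r^2}Y_n^m\hx .
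\end{equation}
Third, the Cartesian components of $\bV_{n,m}$ are spherical harmonics of degree $n$, so the Funk--Hecke formula gives, for $\hk\in S$ and a constant vector $\Bc$,
\begin{equation}\label{FH}
\bigl\langle e^{is\hk\cdot\hx}\Bc,\bV_{n,m}\bigr\rangle=4\pi i^nj_n(s)\,\Bc\cdot\overline{\bV_{n,m}(\hk)}.
\end{equation}

Here and below $j_n$ and $y_n$ are the spherical Bessel functions. For $s>0$ put
$$
\psi_n(s)=sj_n(s),\qquad \chi_n(s)=-sy_n(s),\qquad \xi_n=\psi_n-i\chi_n .
$$
The real functions $\psi_n$ and $\chi_n$ are independent solutions of $f''=(n(n+1)s^{-2}-1)f$, and $\xi_n(s)=i^{-n-1}e^{is}+o(1)$ as $s\to\infty$. We have
\begin{equation}\label{low}
\psi_0=\sin s,\qquad \chi_0=\cos s,\qquad \psi_{-1}=\cos s,\qquad \chi_{-1}=-\sin s .
\end{equation}
For $l\ge0$, both $f_l=\psi_l$ and $f_l=\chi_l$ satisfy
\begin{equation}\label{rec}
f_{l-1}=f_l'+\frac ls f_l,\qquad f_{l-1}+f_{l+1}=\frac{2l+1}{s}f_l,
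\end{equation}
and $|\psi_l(s)|\le s^{l+1}$; see \cite[Section 10.51 and (10.14.4)]{NIST}.

\section{Scattering coefficients of a layered structure}

Let $2=r_1>\dots>r_{L+1}=1$. The permeability $\mu$ and the permittivity $\epsilon$ are positive constants $\mu_j$ and $\epsilon_j$ in the layer $r_{j+1}<r<r_j$, and both equal $1$ for $r>2$. The core $r<1$ is a perfect conductor. At the frequency $t>0$ we consider the problem
\begin{equation}\label{max}
\left\{
\begin{array}{l}
\nabla\times\bE=it\mu\bH,\quad \nabla\times\bH=-it\epsilon\bE\quad\mbox{for } r>1,\\
\hx\times\bE=0\quad\mbox{for } r=1,\\
(\bE-\bE^i,\bH-\bH^i)\mbox{ satisfies the Silver--M\"uller radiation condition},
\end{array}
\right.
\end{equation}
where $(\bE^i,\bH^i)=e^{it\hk\cdot\Bx}(\Bc,\hk\times\Bc)$, with $\hk\in S$ and $\hk\cdot\Bc=0$. The fields are in $H(\mathrm{curl})$ on bounded sets, which includes the transmission conditions. The unique solvability of \eqref{max} is classical \cite[Chapter 10]{monk}. It serves only to give a meaning to the statements, and no stability estimate is used.

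The scattering amplitude $\bA_\infty=\bA_\infty[\mu,\epsilon,t](\Bc,\hk;\hx)$ is the continuous tangential field on $S$ such that, uniformly in $\hx$ as $r\to\infty$,
\begin{equation}\label{far}
\bE-\bE^i=\frac{e^{itr}}{tr}\bigl(\bA_\infty+o(1)\bigr),\qquad
\bH-\bH^i=\frac{e^{itr}}{tr}\bigl(\hx\times\bA_\infty+o(1)\bigr).
\end{equation}
Every radiating field behaves in this way \cite[Section 6.2]{CK}. The normalization is that of \cite{AKLLY}.

Fix $n$ and $m$, and set
$$
u^{TE}(r)=r\langle\bE(r\,\cdot),\bV_{n,m}\rangle,\qquad u^{TM}(r)=r\langle\bH(r\,\cdot),\bV_{n,m}\rangle .
$$
The curl is formally symmetric and preserves the class of fields in \eqref{curl}, so it commutes with the orthogonal projection onto this class. So does multiplication by $\mu$ or $\epsilon$. Hence, if $u=u^{TE}$ and $v/r$, $w$ are the components of $\bH$ along $\bU_{n,m}$, $Y_n^m\hx$, then
$$
-u'=it\mu v,\qquad -\lambda_nr^{-2}u=it\mu w,\qquad v'-\lambda_nw=-it\epsilon u .
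$$
Eliminate $v$ and $w$, and do the same with $(\bH,-\bE,\mu,\epsilon)$ in place of $(\bE,\bH,\epsilon,\mu)$. We find that $u^{TE}$ and $u^{TM}$ solve
\begin{equation}\label{ode}
\Bigl(\frac{u'}{\sigma}\Bigr)'=\frac1\sigma\Bigl(\frac{n(n+1)}{r^2}-t^2\epsilon\mu\Bigr)u,\qquad
\begin{cases}
\sigma=\mu,\quad u(1)=0 &\mbox{(TE)},\\
\sigma=\epsilon,\quad u'(1)=0 &\mbox{(TM)},
\end{cases}
\end{equation}
with $u$ and $u'/\sigma$ continuous. The two conditions at $r=1$ express that the components of $\bE$ along $\bV_{n,m}$ and $\bU_{n,m}$ vanish there.

In either case the solutions of \eqref{ode} are the multiples of a single real solution $u$. We normalize it so that
\begin{equation}\label{phase}
u(r)=\psi_n(tr)\cos\delta+\chi_n(tr)\sin\delta\qquad\mbox{for } r\ge2 .
\end{equation}
The real number $\delta$, defined modulo $\pi$, is the phase shift. Since $\chi_n=i(\xi_n-\psi_n)$, we have
\begin{equation}\label{refl}
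e^{i\delta}u(r)=\psi_n(tr)+ie^{i\delta}\sin\delta\;\xi_n(tr)\qquad\mbox{for } r\ge2 .
\end{equation}

\begin{definition}
The reflection coefficients $a_n(t)$ and $b_n(t)$ are the values of $ie^{i\delta}\sin\delta$ in the TE case and in the TM case, respectively. The scattering coefficients are
$$
W_n^{TE}=-\frac{in(n+1)}{k_0}\,a_n,\qquad W_n^{TM}=-\frac{in(n+1)}{k_0}\,b_n,
$$
where $k_0$ is the wave number of the background.
\end{definition}

By \eqref{refl}, $a_n$ and $b_n$ are the amplitudes of the outgoing multipole produced by the regular multipole of order $n$. They are the numbers called $a_0$ and $b_0$ in \cite[Section 4]{AKLLY}, so $W_n^{TE}$ and $W_n^{TM}$ are the scattering coefficients of that paper. The next statement is the Mie series in our notation.

\begin{prop}\label{prop:mie}
For all $\hk,\hx\in S$,
$$
\bigl|\bA_\infty[\mu,\epsilon,t](\Bc,\hk;\hx)\bigr|\le|\Bc|\sum_{n=1}^\infty(2n+1)\bigl(|a_n(t)|+|b_n(t)|\bigr).
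$$
\end{prop}

\begin{proof}
For $r>2$, split $u^{TE}$ into its incident and scattered parts. The first is given by \eqref{FH}. The second is a combination of $\xi_n(tr)$ and $\overline{\xi_n(tr)}$ whose behavior at infinity is given by \eqref{far}. Thus
$$
t\,u^{TE}(r)=4\pi i^n\bigl(\Bc\cdot\overline{\bV_{n,m}(\hk)}\bigr)\psi_n(tr)+i^{n+1}\langle\bA_\infty,\bV_{n,m}\rangle\,\xi_n(tr).
$$
This is a multiple of \eqref{refl}, which gives the first of the identities
$$
\langle\bA_\infty,\bV_{n,m}\rangle=-4\pi i\,a_n\,\Bc\cdot\overline{\bV_{n,m}(\hk)},\qquad
\langle\bA_\infty,\bU_{n,m}\rangle=-4\pi i\,b_n\,\Bc\cdot\overline{\bU_{n,m}(\hk)}.
$$
The second follows in the same way from $u^{TM}$, because $\langle\hx\times\bA_\infty,\bV_{n,m}\rangle=\langle\bA_\infty,\bU_{n,m}\rangle$ and $(\hk\times\Bc)\cdot\overline{\bV_{n,m}(\hk)}=\Bc\cdot\overline{\bU_{n,m}(\hk)}$.

By \eqref{add} and the Cauchy--Schwarz inequality, the terms of order $n$ in the expansion of $\bA_\infty$ have a sum bounded pointwise by $|\Bc|(2n+1)(|a_n|+|b_n|)$. If these bounds are summable, the expansion converges uniformly to $\bA_\infty$. Otherwise there is nothing to prove.
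\end{proof}

\section{S-vanishing structures at low frequencies}

Set
$$
t_0=\min\Bigl\{\frac18,\ \min_{1\le j\le L}(2\epsilon_j\mu_j)^{-1/2}\Bigr\}.
$$
The following lemma holds for every layered structure.

\begin{lemma}\label{lem:key}
If $0<t\le t_0$, then $|a_n(t)|$ and $|b_n(t)|$ are at most $(4t)^{2n+1}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $u$ be the real solution \eqref{phase}, in either polarization. We have to bound $|\sin\delta|$. For $1<r<2$ we have $t^2\epsilon\mu\le1/2\le n(n+1)/r^2$, so in each layer
$$
\Bigl(\frac{uu'}{\sigma}\Bigr)'=\frac{(u')^2}{\sigma}+\frac1\sigma\Bigl(\frac{n(n+1)}{r^2}-t^2\epsilon\mu\Bigr)u^2\ge0 .
$$
The function $uu'/\sigma$ is continuous and vanishes at $r=1$. It is therefore nonnegative at $r=2$. In other words, if $f_l=\psi_l\cos\delta+\chi_l\sin\delta$ for $l\ge-1$, and all functions are evaluated at $s=2t\le1/4$, then $f_nf_n'\ge0$.

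We claim that
\begin{equation}\label{down}
|f_l|\le2s\,|f_{l-1}|\qquad\mbox{for } l=n,n-1,\dots,0 .
\end{equation}
For $l=n$, the first relation in \eqref{rec} and $f_nf_n'\ge0$ give $|f_{n-1}|\ge n|f_n|/s$. If $0\le l<n$ and \eqref{down} holds for $l+1$, then $|f_{l+1}|\le|f_l|$, and the second relation gives
$$
|f_{l-1}|\ge\Bigl(\frac1s-1\Bigr)|f_l|\ge\frac{|f_l|}{2s}.
$$
This proves the claim. By \eqref{low}, $f_{-1}=\cos(s+\delta)$, and hence $|f_l|\le(2s)^{l+1}$ for $0\le l\le n$.

Finally, the second relation in \eqref{rec} shows that $f_l\psi_{l-1}-f_{l-1}\psi_l$ does not depend on $l$. For $l=0$ it equals $\sin(s+\delta)\cos s-\cos(s+\delta)\sin s=\sin\delta$. Taking $l=n$ and using $|\psi_l|\le s^{l+1}$, we obtain
$$
|\sin\delta|\le(2s)^{n+1}s^n+(2s)^ns^{n+1}=3\cdot2^ns^{2n+1}\le(2s)^{2n+1}=(4t)^{2n+1}.\qedhere
$$
\end{proof}

Now fix $\omega>0$ and take $t=\rho\omega$. Following \cite{AKLLY}, the pair $(\mu,\epsilon)$ is called an \emph{S-vanishing structure of order $N$ at low frequencies} if
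$$
W_n^{TE}[\mu,\epsilon,\rho\omega]=o(\rho^{2N+1}),\qquad W_n^{TM}[\mu,\epsilon,\rho\omega]=o(\rho^{2N+1})\qquad\mbox{for } 1\le n\le N,
$$
as $\rho\to0$. Whether the factor $k_0$ in $W_n^{TE}$ and $W_n^{TM}$ is taken to be $\rho\omega$ or is kept equal to $\omega$, this implies
\begin{equation}\label{svan}
|a_n(\rho\omega)|+|b_n(\rho\omega)|=o(\rho^{2N+1})\qquad\mbox{for } 1\le n\le N,
\end{equation}
and \eqref{svan} is the only property we use. The other orders are taken care of by the next proposition.

\begin{prop}\label{prop:tail}
For every layered structure, every $N\ge0$, and $0<t\le t_0$,
\begin{equation}\label{bound}
\bigl|\bA_\infty[\mu,\epsilon,t](\Bc,\hk;\hx)\bigr|\le|\Bc|\Bigl(\sum_{n=1}^N(2n+1)\bigl(|a_n(t)|+|b_n(t)|\bigr)+4(2N+3)(4t)^{2N+3}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:key} to the terms $n=N+1+l$, $l\ge0$, in Proposition \ref{prop:mie}. Since $2n+1\le(2N+3)(l+1)$ and $4t\le1/2$, their sum is at most
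$$
2(2N+3)(4t)^{2N+3}\sum_{l=0}^\infty(l+1)4^{-l}=\frac{32}{9}(2N+3)(4t)^{2N+3}.\qedhere
$$
\end{proof}

\section{Enhancement of near cloaking}

For $0<\rho<1$, let $\Psi_{1/\rho}(\Bx)=\Bx/\rho$, and let $F_\rho(\Bx)=g(r)\hx$ be the map used in \cite{AKLLY}. Here $g(r)=r$ for $r\ge2$, and on $[0,2]$ the function $g$ is the piecewise linear interpolant of
$$
g(0)=0,\qquad g(\rho)=1,\qquad g(2\rho)=3/2,\qquad g(2)=2 .
$$
With the push-forward $F_*\gamma=\bigl(DF\,\gamma\,DF^T/\det DF\bigr)\circ F^{-1}$, the cloak has the parameters
$$
\mu_\rho=(F_\rho)_*(\mu\circ\Psi_{1/\rho}),\qquad \epsilon_\rho=(F_\rho)_*(\epsilon\circ\Psi_{1/\rho})
$$
outside the unit ball, and the unit sphere is perfectly conducting. Its scattering amplitude at the frequency $\omega$ is defined by \eqref{max} and \eqref{far}, with $(\mu_\rho,\epsilon_\rho,\omega)$ in place of $(\mu,\epsilon,t)$. The next lemma is the usual invariance of the Maxwell equations \cite{pendry}, with the scaling included.

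\begin{lemma}\label{lem:change}
We have $\bA_\infty[\mu_\rho,\epsilon_\rho,\omega]=\bA_\infty[\mu,\epsilon,\rho\omega]$.
\end{lemma}

\begin{proof}
The map $G(\Bx)=F_\rho(\rho\Bx)$ is a piecewise smooth, bi-Lipschitz bijection of $\{r\ge1\}$ onto itself. Put $J(\Bx)=DF_\rho(\rho\Bx)$, so that $DG=\rho J$ and $\mu_\rho\circ G=\mu JJ^T/\det J$. If $(\widetilde\bE,\widetilde\bH)$ solves the problem for the cloak, let
$$
\bE=J^T(\widetilde\bE\circ G),\qquad \bH=J^T(\widetilde\bH\circ G).
$$
The chain rule for the curl reads $\nabla\times\bigl(DG^T(\mathbf{w}\circ G)\bigr)=(\det DG)\,DG^{-1}\bigl((\nabla\times\mathbf{w})\circ G\bigr)$. It gives
$$
\nabla\times\bE=\rho(\det J)J^{-1}\bigl((i\omega\mu_\rho\widetilde\bH)\circ G\bigr)=i\rho\omega\mu\bH,
$$
and likewise $\nabla\times\bH=-i\rho\omega\epsilon\bE$. The matrix $J^T$ multiplies tangential components by $g(\rho r)/(\rho r)$, which is continuous, so the transmission and boundary conditions are preserved.

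For $r>2/\rho$ we simply have $(\bE,\bH)(\Bx)=(\widetilde\bE,\widetilde\bH)(\rho\Bx)$. Thus $(\bE,\bH)$ solves \eqref{max} with $t=\rho\omega$ and the same $\Bc$ and $\hk$, and the correspondence between the two problems is one-to-one and onto. Since $\omega|\rho\Bx|=tr$, the two amplitudes defined by \eqref{far} coincide.
\end{proof}

We can now prove \cite[Theorem 5.2]{AKLLY}, with an explicit $\rho_0$.

\begin{theorem}\label{thm:main}
Let $\omega>0$, let $(\mu,\epsilon)$ be an S-vanishing structure of order $N$ at low frequencies, and put $\rho_0=\min\{1/2,\,t_0/\omega\}$. For all $\rho\le\rho_0$, the scattering amplitude of the cloak is bounded by the right-hand side of \eqref{bound} with $t=\rho\omega$. In particular, as $\rho\to0$,
$$
\bA_\infty\bigl[(F_\rho)_*(\mu\circ\Psi_{1/\rho}),\,(F_\rho)_*(\epsilon\circ\Psi_{1/\rho}),\,\omega\bigr](\Bc,\hk;\hx)=o(\rho^{2N+1}),
$$
uniformly in $\hk,\hx\in S$ and $|\Bc|\le1$.
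\end{theorem}

\begin{proof}
The bound follows from Lemma \ref{lem:change} and Proposition \ref{prop:tail}. In \eqref{bound} the finite sum is $o(\rho^{2N+1})$ by \eqref{svan}, and the last term is $O(\rho^{2N+3})$. Neither depends on $\Bc$, $\hk$, or $\hx$.
\end{proof}

\section{Conclusion}

We have derived the enhancement of near cloaking for the Maxwell equations from the bound $|a_n|,|b_n|\le(4t)^{2n+1}$. Its constant is absolute, and its range of validity depends on the coating only through $\max_j\epsilon_j\mu_j$. The argument relies on the radial symmetry and on the positivity of the parameters, which are both part of the setting of the theorem. It does not give the estimates of \cite[Section 3]{AKLLY} for inclusions of general shape, which the theorem does not require. As in \cite{AKLLY}, the S-vanishing property is a hypothesis, and the existence of such structures for every $N$ is not addressed here.

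\begin{thebibliography}{99}

\bibitem{AAHWY} T. Abbas, H. Ammari, G. Hu, A. Wahab, and J. C. Ye, Two-dimensional elastic scattering coefficients and enhancement of nearly elastic cloaking, arXiv:1606.08070.

\bibitem{AKLL1} H. Ammari, H. Kang, H. Lee, and M. Lim, Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem, Comm. Math. Phys., 317 (2013), 253--266.

\bibitem{AKLL2} H. Ammari, H. Kang, H. Lee, and M. Lim, Enhancement of near-cloaking. Part II: The Helmholtz equation, Comm. Math. Phys., 317 (2013), 485--502.

\bibitem{AKLLY} H. Ammari, H. Kang, H. Lee, M. Lim, and S. Yu, Enhancement of near cloaking for the full Maxwell equations, SIAM J. Appl. Math., 73 (2013), 2055--2076. Our numbering refers to arXiv:1212.5685.

\bibitem{BLZ} G. Bao, H. Liu, and J. Zou, Nearly cloaking the full Maxwell equations: cloaking active contents with general conducting layers, J. Math. Pures Appl., 101 (2014), 716--733.

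\bibitem{BH} C. F. Bohren and D. R. Huffman, \emph{Absorption and Scattering of Light by Small Particles}, Wiley, New York, 1983.

\bibitem{CS} V. E. Cachorro and L. L. Salcedo, New improvements for Mie scattering calculations, arXiv:physics/0103052.

\bibitem{CLP} Y. Capdeboscq, G. Leadbetter, and A. Parker, On the scattered field generated by a ball inhomogeneity of constant index in dimension three, arXiv:1201.2001.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{gautschi} W. Gautschi, Computational aspects of three-term recurrence relations, SIAM Rev., 9 (1967), 24--82.

\bibitem{GL} E. Gemida and M. Lim, Cloaking laminate design based on GPT-vanishing structures, arXiv:2601.17932.

\bibitem{GLU} A. Greenleaf, M. Lassas, and G. Uhlmann, On nonuniqueness for Calder\'on's inverse problem, Math. Res. Lett., 10 (2003), 685--693.

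\bibitem{kohn2} R. V. Kohn, D. Onofrei, M. S. Vogelius, and M. I. Weinstein, Cloaking via change of variables for the Helmholtz equation, Comm. Pure Appl. Math., 63 (2010), 973--1016.

\bibitem{kohn1} R. V. Kohn, H. Shen, M. S. Vogelius, and M. I. Weinstein, Cloaking via change of variables in electric impedance tomography, Inverse Problems, 24 (2008), 015016.

\bibitem{leonhardt} U. Leonhardt, Optical conformal mapping, Science, 312 (2006), 1777--1780.

\bibitem{LTWW} H. Liu, W. Y. Tsui, A. Wahab, and X. Wang, Three-dimensional elastic scattering coefficients and enhancement of the elastic near cloaking, arXiv:2003.10725.

\bibitem{monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, Oxford, 2003.

\bibitem{NT} H.-M. Nguyen and L. Tran, Approximate cloaking for electromagnetic waves via transformation optics: cloaking vs infinite energy, arXiv:1811.00406.

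\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark, eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{pendry} J. B. Pendry, D. Schurig, and D. R. Smith, Controlling electromagnetic fields, Science, 312 (2006), 1780--1782.

\end{thebibliography}

\end{document}
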